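\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA*}{Theorem A}
\newtheorem*{theoremB*}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ini}{\mathrm{in}}

\title{Stability thresholds and space sextic curves of genus three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{We work over $\mathbb{C}$.}

\begin{document}

\begin{abstract}
We compute the stability threshold of every smooth Fano threefold in the family No.~2.12.
It equals $\frac{64}{49}$, $\frac{40}{31}$, $\frac{32}{25}$ or $\frac{16}{13}$, and it is determined by the tangent trisecants of the two sextic curves attached to the threefold. All four values occur.
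\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a smooth plane quartic $C$ and a non-effective class $D\in\mathrm{Pic}^2(C)$. The system $|K_C+D|$ embeds $C$ in $\PP^3$ as a sextic $C_6$. The blow ups $\pi\colon X\to\PP^3$ of such sextics are exactly the smooth Fano threefolds in the family No.~2.12. The threefold $X$ has degree $20$, and it is cut out in $\PP^3\times\PP^3$ by three bilinear forms. The second projection $\pi'\colon X\to\PP^3$ blows up a sextic $C_6'$, the image of $C$ under $|2K_C-D|$. See \cite{CLMP} for these facts. We write $E$ and $E'$ for the exceptional surfaces of $\pi$ and $\pi'$, and $\Gamma$ for the scheme $E\cap E'$.

The stability threshold \cite{FO,BJ} of $X$ is $\delta(X)=\inf_{P\in X}\delta_P(X)$, where
$$
\delta_P(X)=\inf_{\mathbf F}\frac{A_X(\mathbf F)}{S_X(\mathbf F)},\qquad S_X(\mathbf F)=\frac1{20}\int_0^\infty\mathrm{vol}(-K_X-u\mathbf F)\,du.
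$$
Here $\mathbf F$ runs through the prime divisors over $X$ whose centers contain $P$, and $A_X$ is the log discrepancy. If $\delta(X)>1$, then $X$ is K-stable.

A general $X$ is K-stable by \cite[\S5.4]{Book}. Cheltsov, Li, Ma'u and Pinardin expected the same for every $X$, and they proved

\begin{theorem}[{\cite[Theorem A]{CLMP}}]
If $A_X(\mathbf F)\leqslant S_X(\mathbf F)$, then the center of $\mathbf F$ is a point of $\Gamma$.
\end{theorem}

Our goal is to find $\delta(X)$ itself. A point $P\in\Gamma$ lies on one fiber $\ell$ of $E\to C_6$ and on one fiber $\ell'$ of $E'\to C_6'$. Call $P$ \emph{special} if $\ell'$ is tangent to $E$ at $P$, or $\ell$ is tangent to $E'$ at $P$. The first condition says that the trisecant $\pi(\ell')$ is tangent to $C_6$ at $\pi(P)$. The second says the same about $\pi'(\ell)$ and $C_6'$. Both hold if and only if $\Gamma$ is singular at $P$. If exactly one holds, let $n(P)$ be the intersection multiplicity of the corresponding sextic with its osculating plane at the point of tangency.

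\begin{theoremA*}
Let $P$ be a point of $X$.
\begin{enumerate}
\item If $P$ is a singular point of $\Gamma$, then $\delta_P(X)=\frac{16}{13}$.
\item If $P$ is any other special point, then $n=n(P)\in\{3,4,5\}$ and $\delta_P(X)=\frac{16(n+1)}{13n+10}$.
\item If $P$ is not special, then $\delta_P(X)>\frac{16}{13}$. If moreover $\Gamma$ is smooth, then $\delta_P(X)\geqslant\frac{64}{49}$.
\end{enumerate}
In the first two cases, $\delta_P(X)$ is computed by a weighted blow up of $P$.
\end{theoremA*}

Special points always exist. If $\Gamma$ is smooth, let $n(X)$ be the largest of the numbers $n(P)$.

\begin{theoremB*}
For every smooth Fano threefold $X$ in the family No.~2.12, one has
$$
\delta(X)=\begin{cases}
64/49&\text{if $\Gamma$ is smooth and $n(X)=3$},\\
40/31&\text{if $\Gamma$ is smooth and $n(X)=4$},\\
32/25&\text{if $\Gamma$ is smooth and $n(X)=5$},\\
16/13&\text{if $\Gamma$ is singular}.
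\end{cases}
$$
All four cases occur, and a general $X$ is in the first one.
\end{theoremB*}

\begin{corollary}
Every prime divisor $\mathbf F$ over $X$ satisfies $A_X(\mathbf F)-S_X(\mathbf F)\geqslant\frac3{16}A_X(\mathbf F)$, and $\frac3{16}$ is the best constant for the family. In particular, $X$ is K-stable.
\end{corollary}

For smooth cubic surfaces, the stability thresholds were computed by Abban and Zhuang \cite{AZ}, and our proof rests on their method of compatible bases. We combine it with degenerations to initial forms, with Okounkov bodies \cite{LM,BJ}, and with the classical idea of non-degeneracy with respect to a Newton polyhedron \cite{Kouchnirenko}. Convex geometry is used to estimate stability thresholds also in \cite{CFST,Fujita}.

\section{Examples}
\label{section:examples}

In this section we write down $X$ near a point of $E$, and we list the local models of the special points. Let $H$ and $H'$ be the pull backs of a plane by $\pi$ and $\pi'$. We use two facts.
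\begin{itemize}
\item[(a)] A member of $|H|$ and a member of $|H'|$ have no common component, since both are irreducible.
\item[(b)] Let $F\ne0$ be a bilinear form vanishing on $X$. As $X$ is smooth, no point $(\mathbf x,\mathbf y)\in X$ satisfies $F(\mathbf x,\cdot)=F(\cdot,\mathbf y)=0$. In particular, $\mathrm{rk}(F)\geqslant3$.
\end{itemize}
We always put $P=([1:0:0:0],[1:0:0:0])$, and we regard the coordinates $x_i$, $y_j$ as functions by setting $x_0=y_0=1$.

\subsection{Equations}

\begin{lemma}
\label{lemma:form}
Let $P\in E$. Suppose that $P\notin E'$, or that $\ell'$ is transversal to $E$ at $P$. Then $X$ can be given by
\begin{equation}
\label{eq:form}
\left\{\begin{aligned}
x_3y_0&=x_1y_1+G_1,\\
x_0y_2&=x_2y_0+a_4x_3y_1+G_2,\\
x_0y_3&=\epsilon x_1y_0+(a_1x_1+a_2x_2+a_3x_3)y_1+G_3,
\end{aligned}\right.
\end{equation}
where the $G_i$ are bilinear in $(x_1,x_2,x_3)$ and $(y_2,y_3)$, and $\epsilon\in\{0,1\}$. The fiber $\ell$ through $P$ is the $y_1$-axis, and $E'|_\ell$ is given by
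\begin{equation}
\label{eq:cubic}
\epsilon y_0^3+a_1y_0^2y_1+a_3y_0y_1^2-a_2a_4y_1^3=0.
\end{equation}
Let $\alpha_1,\alpha_2,\alpha_3$ be the coefficients of $x_1y_2$, $x_2y_2$, $x_2y_3$ in $G_1$. Let $\gamma_1,\gamma_2$ be the coefficients of $x_1y_2$, $x_2y_2$ in $G_3$, and put $\mu=\gamma_2-a_1\alpha_2$. Then
\begin{enumerate}
\item $(\alpha_2,\alpha_3)\neq(0,0)$;
\item if $a_2=\mu=0$, then $a_3\alpha_2\ne0$;
\item if $\epsilon=a_1=0$, then $\gamma_1\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $P\in E$, we may assume that $x_0$ enters the equations as shown. By (b), applied along $\ell$, the coefficients of $y_0$ and $y_1$ in the first equation are independent. Call them $x_3$ and $x_1$. The line $x_1=x_3=0$ is the tangent to $C_6$ at $\pi(P)$. By assumption it is not the image of a fiber $\ell'\ni P$, so $x_2y_0$ occurs in some equation. This gives the terms with $y_0$. We remove $x_1y_1$ and $x_2y_1$ from the second equation by using the first equation, adding multiples of $x_3$ to $x_1$ and $x_2$, and adding a multiple of $y_1$ to $y_0$. The cubic \eqref{eq:cubic} is the determinant of the system in $x_1,x_2,x_3$ along $\ell$.

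If (1) fails, the first equation has rank $2$. Let $a_2=\mu=0$. If $a_3=0$, a combination of the first and third equations violates (b) at a point of the line $\{x_1=x_3=y_0=y_2=y_3=0\}\subset X$. If $\alpha_2=0$, the system has rank at most $2$ along the line $x_1=x_3=0$, which then lies in $C_6$. This proves (2). If (3) fails, the third equation violates (b) at a point of $\ell'$.
\end{proof}

At points of $E$ we use the local coordinates $x=x_1$, $y=y_1$, $z=y_2$. For a weight $w=(w_x,w_y,w_z)$, put $|w|=w_x+w_y+w_z$. The \emph{initial form} of a function is its part of lowest weight. We keep the names $x_i$, $y_j$ for initial forms, and we rescale variables and functions freely.

\subsection{Special points}

\begin{example}
\label{example:special}
Let $P$ be a special point at which $\Gamma$ is smooth. After swapping the factors if necessary, we have \eqref{eq:form} with $\epsilon=a_1=0$. The cubic \eqref{eq:cubic} is not zero, since $C_6'$ contains no line. So Lemma~\ref{lemma:form} leaves four cases, with the following initial forms, where $q=xy+z^2$.
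\begin{center}
\renewcommand\arraystretch{1.25}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
&condition&$w$&$x_2$&$x_3$&$y_3$&$n(P)$\\ \hline
(S1)&$a_2a_3\ne0$&$(1,1,2)$&$z$&$xy$&$xz+yz+xy^2$&$3$\\
(S2)&$a_3=0$&$(1,1,3)$&$z+xy^2$&$xy$&$xz+yz+xy^3$&$4$\\
(S3)&$a_2=0\ne\gamma_2$&$(2,1,2)$&$z$&$xy$&$xz+z^2+xy^2$&$4$\\
(S4)&$a_2=\gamma_2=0$&$(3,1,2)$&$z$&$q$&$xz+yq$&$5$\\ \hline
\end{tabular}
\end{center}
To get the last column, eliminate $x_2,x_3$ from \eqref{eq:form}. The resulting equation is linear in $x_1$, and its two coefficients define $C_6'$. In the case (S1) this gives $y_2=-y_1^2+\cdots$ and $y_3=-y_1^3+\cdots$ on $C_6'$. In the same way, $y_3|_{C_6'}$ has order $|w|-1$ in each case.
\end{example}

\begin{example}
\label{example:singular}
Let $P$ be a singular point of $\Gamma$. Choose equations of $X$ with linear parts $x_3$, $y_3$, $y_2-x_2$. The two tangency conditions say that $x_1y_1$ is absent from the first two equations. It occurs in the third one by (a). By (b), applied along $\ell$ and $\ell'$, the first equation contains $x_2y_1$ and the second contains $x_1y_2$. So the initial forms for $w=(1,1,2)$ are
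\begin{equation}
\label{eq:singular}
x_2=z':=z-xy,\qquad x_3=yz'+cxz,\qquad y_3=xz+dyz'
\end{equation}
for some $c,d\in\mathbb{C}$.
\end{example}

\section{The proof of Theorem A}

\subsection{Series and barycenters}

Let $R$ be the anticanonical ring of $X$, trivialized near $P$ by $x_0y_0$. By a \emph{series} we mean either $R$, or a graded algebra $V=\bigoplus V_m$ of polynomials in $x,y,z$ of degree $O(m)$ such that $1,x,y,z\in V_1$ and $\dim V_m\sim\frac{20}{6}m^3$.

A basis of $V_m$ gives the basis type divisor $B$, the sum of the divisors of its elements divided by $m\dim V_m$. For a divisorial valuation $v$, the number $v(B)$ is largest when the basis is compatible with $v$, and this maximum tends to a limit $S(V;v)$. We use two facts from \cite[Corollary~2.10]{BJ} and \cite[\S\S2--3]{AZ}. Any two filtrations of $V_m$ have a common compatible basis. For $\varepsilon>0$ and $m\gg0$, one has $v(B)\leqslant(1+\varepsilon)S(V;v)$ for all $v$ and $B$. To clear denominators, put
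$$
\theta_Z(V)=320\sup_v\frac{S(V;v)}{A(v)},
$$
where the center of $v$ contains $Z$. Then $\delta_P(X)=320/\theta_0(R)$, and the four values in Theorem~B correspond to
$$
\theta=245,\quad 248,\quad 250,\quad 260.
$$

If one series contains another, they have the same $S$, since their volumes agree. Moreover,
\begin{equation}
\label{eq:degeneration}
\theta_0(V)\leqslant\theta_0(\ini_wV)
\end{equation}
for every positive weight $w$. Indeed, choose a basis compatible with $v$ and $w$, and use the semicontinuity of log canonical thresholds \cite{DK}. For a series of polynomials, \eqref{eq:degeneration} holds for all $w\in\mathbb{Z}^3$, and the origin may be replaced by a coordinate axis.

We identify a monomial with its exponent $u=(u_x,u_y,u_z)$. Given a monomial order, let $\nu(f)$ be the lowest monomial of $f$, and let $\Delta$ be the Okounkov body of $V$. Volumes and areas are lattice normalized, so $\Delta$ has volume $20$, while integrals use the Lebesgue measure. We call
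$$
\bb=(b_x,b_y,b_z)=96\int_\Delta u\,du
$$
a \emph{barycenter} of $V$. It is $320$ times the usual one. For the monomial valuation with weight $w$, we have $A(w)=|w|$ and $320S(V;w)\leqslant\bb\cdot w$, with equality if the order refines $w$. Degenerating to monomials, we get
\begin{equation}
\label{eq:monomial}
\theta_0(V)\leqslant\max\{b_x,b_y,b_z\},\qquad\theta_{\{x=y=0\}}(V)\leqslant\max\{b_x,b_y\},
\end{equation}
the latter for series of polynomials.

Let $V$ be homogeneous for a positive weight $w$. Inversion of adjunction, as in \cite[\S3]{AZ}, gives
\begin{equation}
\label{eq:AZ}
\theta_0(V)\leqslant\max\Big\{\frac{\bb\cdot w}{|w|},\ \sup_Z\theta_Z(V)\Big\},\qquad\theta_Z(V)\leqslant\max\{b_\xi,b_\eta\}.
\end{equation}
Here $Z$ runs through the one-dimensional $w$-orbits. In the second inequality, $Z$ is a free orbit with homogeneous local equations $\xi=\eta=0$. The Okounkov body is then taken in the coordinates $(t,u_\xi,u_\eta)$: the weight, the order along $\xi=0$, and the order along $Z$ of the leading coefficient.

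\begin{lemma}
\label{lemma:face}
Let $u\geqslant0$ be a coordinate on a convex body of volume $20$, and suppose that the face $u=0$ is non-empty and has area $a$. Then $320$ times the mean of $u$ is less than $245$ in each of the following cases: $u\leqslant1$; $a\geqslant7$; $a\geqslant6$ and $u\leqslant2$.
\end{lemma}

\begin{proof}
The square root of the area of a slice is concave in $u$, so the mean is largest when this function is linear. In the three cases this bounds the mean by $\frac34$, $\frac57$ and $\frac{21-\sqrt{33}}{20}$. All three are less than $\frac{49}{64}$.
\end{proof}

If $u$ is the order along a surface, then $a$ is at least the volume of the restriction of $V$ to that surface.

\begin{lemma}
\label{lemma:Newton}
Let $V$ be homogeneous for a torus $T\subset\mathbb{G}_m^3$ that contains a positive weight. Then $\theta_0(V)\leqslant\kappa$ provided that:
\begin{enumerate}
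\item[(i)] $320S(V;w')\leqslant\kappa|w'|$ for all positive weights $w'$;
\item[(ii)] if $T$ and $w'$ generate a two-dimensional torus, and $\Sigma\subset\mathbb{G}_m^3$ is one of its cosets, then $320S(\ini_{w'}V;\Sigma)\leqslant\kappa$;
\item[(iii)] if $\dim T=1$, then $\theta_Z(V)\leqslant\kappa$ for every $T$-orbit $Z\subset\mathbb{G}_m^3$.
\end{enumerate}
Condition \textup{(i)} holds if some convex combination of barycenters has all coordinates at most $\kappa$.
\end{lemma}

\begin{proof}
As in \eqref{eq:degeneration}, it is enough to treat $T$-homogeneous bases, and hence $T$-invariant valuations $v$ centered at $0$. Put $w'=(v(x),v(y),v(z))$, and let $G$ be the exceptional divisor of the corresponding weighted blow up. The center of $v$ meets the open torus orbit in $G$. Choose a homogeneous basis compatible with $v$ and $w'$. By (i) and inversion of adjunction, it suffices to know that $\frac{320}{\kappa+\varepsilon}\ini_{w'}B$ is log canonical on $G$ at the generic point of this center. If $T$ and $w'$ generate $\mathbb{G}_m^3$, this divisor misses the open orbit. If they generate a two-dimensional torus, it is a disjoint union of cosets there, and we use (ii). Otherwise we use (iii).
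\end{proof}

A coset in (ii) is given by $x^{e_x}y^{e_y}z^{e_z}=\lambda$ for a primitive vector $e$. To apply Lemma~\ref{lemma:face} to it, we project the monomials in $V_1$ along $e$. For the products $(1,x,z)\cdot(1,y,z)$, the convex hull of the projection has area
\begin{equation}
\label{eq:area}
2|e_x|+2|e_y|+|e_z|+|e_x+e_y+e_z|.
\end{equation}

\begin{lemma}
\label{lemma:shift}
Let $V$ be generated by elements of $V_1$ that are homogeneous for a two-dimensional torus. Let $\varphi$ be a homogeneous binomial with monomials $u_1<u_2$. Let $L$ be an affine function of the weight such that each generator is divisible by $\varphi^k$ with $k\geqslant L$. Then $\bb+\lambda(u_2-u_1)$ is a convex combination of barycenters for $0\leqslant\lambda\leqslant96\int_\Delta\max\{L,0\}\,du$.
\end{lemma}

\begin{proof}
Reverse the order of $u_1$ and $u_2$. In a weight space divisible by $\varphi^k$, the average lowest monomial moves by $k'(u_2-u_1)$ with $k'\geqslant k$.
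\end{proof}

\subsection{Seven polytopes}

Suppose that $\nu(x_0),\ldots,\nu(x_3)$ are $1,x,z,xy$, and $\nu(y_0),\nu(y_1),\nu(y_2)$ are $1,y,z$. Let $s\in V_1$ be one more element, which we give bidegree $(1,1)$. Below, $f,g,h$ are bihomogeneous polynomials in $x_i,y_j,s$, with bidegrees shown in brackets. We assume that $\nu(f)$ has $u_y+u_z=4$ in (P1), (P2), and $u_x+u_z=4$ in (P3), (P4), and that $\nu(h)$ has degree $6$. In (P7) we assume that $\nu(f)=x^iz^{4-i}$ and $\nu(g)=x^jy^2z^{3-j}$. These data determine the barycenter.
\begin{center}
\renewcommand\arraystretch{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
&$\nu(y_3)$&$\nu(s)$&other elements&$\bb$\\ \hline
(P1)&$xz$&none&$f\,[1,2]$&$(253,193,246)+7\nu(f)$\\
(P2)&$xy$&$xz^2$&$f\,[1,2]$&$(253,229,210)+7\nu(f)$\\
(P3)&$xy^k$, $k\leqslant2$&$xy^2z$&$f\,[2,1]$&$(246,234+36k,193)+7\nu(f)$\\
(P4)&$yz$&$x^2y^k$, $k\leqslant3$&$f\,[2,1]$&$(214,232+21k,225)+7\nu(f)$\\
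(P5)&$xy$&$z^3$&none&$(236,236,248)$\\
(P6)&$x$&$z^3$&$h\,[1,3]$&$(232,196,244)+\frac43\nu(x^2y^2h)$\\
(P7)&$x$&$yz^2$&$f\,[2,1]$, $g\,[1,2]$&$\frac13(676,662,725)+(7i+\frac{11}3j)(1,0,-1)$\\ \hline
\end{tabular}
\end{center}

To see this, we exhibit in each case a subset of $\Delta$ of volume $20$. It must be all of $\Delta$, and the last column is obtained by integrating over it. Let $\Delta_0$ be the convex hull of $\nu(s)$ and the $\nu(x_iy_j)$.

In (P1)--(P4), the polytope $\Delta_0$ has volume $17$, and $96\int_{\Delta_0}u\,du$ equals, respectively,
$$
(220,160,204),\quad(220,192,172),\quad(204,208+24k,160),\quad(184,204+16k,180).
$$
Its facet $\Phi$, given by $u_y+u_z=2$ in (P1), (P2) and by $u_x+u_z=2$ in (P3), (P4), has area $5$. Let $I$ be the segment $[\nu(x_2),\nu(x_3)]$ in the first two cases and $[\nu(y_2),\nu(y_3)]$ in the other two. Then $\frac12(\nu(f)+I)\subset\Delta$. So $\Delta$ contains the slices $(1-2\tau)\Phi+\tau(\nu(f)+I)$ for $0\leqslant\tau\leqslant\frac12$. They have area $(1-2\tau)(5-6\tau)$ and add volume $3$.

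In (P5), the volume of $\Delta_0$ is $20$. In (P6) it is $19$, and the point $\frac13\nu(x_3^2h)$ adds a simplex of volume $1$ over the facet of degree $3$. In (P7) it is $16$. The point $\frac12\nu(x_3g)$, the segment $[\frac12\nu(y_2f),\frac12\nu(y_3f)]$ and the point $\frac13\nu(fg)$ successively add $1$, $\frac{23}8$ and $\frac18$.

This argument takes place in the algebra generated by $s$ and the $x_iy_j$. So whenever the table applies to their initial forms, these forms generate a series, and we may replace $\ini_wV$ by it. We do so without further comment.

\begin{example}
\label{example:q}
Let $x_2=z$, $x_3=q=xy+z^2$ and $s=yzq$. For $k=0,1,2$, let $y_3$ be $x$, $q$, $yq$, respectively. If $xy<z^2$, then (P3) applies with $f=x_1s-x_3^2y_2=-z^3q$. Lemma~\ref{lemma:shift} applies with $\varphi=q$ and $L=\frac12(u_x+u_y+u_z-2)$. Hence
$$
(253-\lambda,\ 241+36k-\lambda,\ 214+2\lambda)
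$$
is a convex combination of barycenters for $0\leqslant\lambda\leqslant34$.
\end{example}

\subsection{Points outside $E\cup E'$}

For quadratic forms $q_1,q_2,q_3$ in $x,y,z$, let $\mathcal N$ be the net of cubics spanned by the minors of $\left(\begin{smallmatrix}x&y&z\\q_1&q_2&q_3\end{smallmatrix}\right)$. Let $Y\subset\PP^2$ be its base scheme.

\begin{lemma}
\label{lemma:net}
Suppose that $Y$ is finite and curvilinear, and that $\mathcal N$ contains no cube. Then $\mathcal N$ and the polynomials of degree at most $2$ generate a series $V$, and $\theta_0(V)\leqslant245$.
\end{lemma}

\begin{proof}
The scheme $Y$ is the zero scheme of a section of $T_{\PP^2}(1)$. So it has length $7$, it lies on no conic, and $\mathcal N$ consists of all cubics through it. By the Cayley--Bacharach property, no conic contains a subscheme of $Y$ of length $6$.

In this proof $s\in[0,1]$ is a real parameter, and $t=2+s$. The forms of degree $tm$ in $V_m$ lie in $\mathcal I_Y^{sm}$. They include $\mathcal N^{sm}$ times all forms of degree $2(1-s)m$. So the slice $K$ of $\Delta$ in degree $t$ has area $a(s)=t^2-7s^2$, and the volume is $8+3\int_0^1a(s)\,ds=20$.

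Take the flag given by a line and a point on it. Let $k$ be the order along the line and $u$ the order at the point. Then $K$ lies in the triangle $u,k\geqslant0$, $u+k\leqslant t$. Its width $d(k)$ is concave on its support. If the line meets $Y$ in length $c$, then $c\leqslant3$ and $d(0)\geqslant t-cs$.

\emph{Step 1.} Suppose that $Y$ is supported on the line $z=0$ and meets it in length $3$. Since $z^3\notin\mathcal N$, there is a point, say $O=[0:1:0]$, where $Y$ has length at least $4$ and is transversal to the line. The line tangent to $Y$ at $O$ has contact exactly $2$, as otherwise the two lines would contain a subscheme of length $6$. So a general conic through the length $4$ subscheme at $O$ is smooth. Intersecting with it gives $4s+k\leqslant2t$ on $K$. Hence $K$ lies in the part $\Pi$ of the triangle where
$$
u\geqslant s-k/4,\qquad k\leqslant4-2s.
$$
The polygon $\Pi$ has area $t^2-4s^2$. With $\Pi$ in place of $K$, the integral defining $\bb$ equals $\frac13(922,682,784)$.

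The other points of $Y$ force $K$ to miss the interior of the triangle with vertices $(u,k)=(t-2s,0)$, $(t,0)$, $(t-s,s)$. This lowers $b_x$ by $64$. Since $d$ is concave and $d(0)\geqslant t-3s$, the integral of $k$ is largest when the missing area $3s^2$ is a triangle with base $2s$ on $k=0$ and height $\frac32s$. This lowers $b_z$ by $18$. So all coordinates of $\bb$ are at most $\frac{730}3<245$, and \eqref{eq:monomial} applies.

\emph{Step 2.} Suppose that there is no such line. Follow the proof of Lemma~\ref{lemma:Newton}, choosing the linear coordinates compatible with $v$. Then only one surface matters in (ii) and (iii), namely the one through the center of $v$, and it is not a plane. The restriction of $V$ to it has volume at least $8$, so Lemma~\ref{lemma:face} applies.

It remains to check (i) in all linear coordinates. We have $320S(V;(1,1,1))=664<3\cdot245$. So it is enough to show that $\psi=320S(V;(1,0,\rho))$ is at most $245(1+\rho)$ for $\rho\geqslant1$. Put $O=[0:1:0]$.

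We compare $K$ with a region $K^*=\{r(k)\leqslant u\leqslant t-k,\ 0\leqslant k\leqslant k_1\}$ of the same area. Suppose that the difference of their widths changes sign at most once, from $+$ to $-$. Let $\phi$ be a linear function with non-negative coefficients that does not decrease along $u=r(k)$. Then $\int_K\phi\leqslant\int_{K^*}\phi$. To see this, push the horizontal chords of $K$ against $u+k=t$. A level line of $\phi$ then separates $K\setminus K^*$ from $K^*\setminus K$. In the three cases below, the sign condition follows from the concavity of $d$.

If $\rho\leqslant\frac32$, use a general line through $O$. Then $c\leqslant1$ and $\phi=k+\rho u$. Let $K^*$ be the triangle with base $[s,t]$ and apex on $u+k=t$ at height $\frac12a(s)\leqslant\frac73$. We get
$$
\psi\leqslant64(1+\rho)+16\int_0^1a(s)\Big(\rho(4+3s)-\frac{\rho-1}2a(s)\Big)ds=472+\frac{4136}{15}(\rho-1)\leqslant245(1+\rho).
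$$

If $\rho\geqslant\frac32$, use the line $z=0$, so that $\phi=u+\rho k$. Suppose first that it misses a point of $Y$. Then $k\leqslant2$ on $K$. Taking $r(k)=\max\{3s-\frac32k,0\}$ and $k_1=2$, we get $\psi\leqslant248+240\rho\leqslant245(1+\rho)$.

Otherwise $c\leqslant2$. For $s\leqslant\frac45$, take $r(k)=\max\{2s-\frac47k,0\}$ and $k_1=t$. Then $6\int_{K^*}\phi=(1+\rho)t^3-(14+\frac{49}2\rho)s^3$. For $s\geqslant\frac45$, take the triangle with base $[2s,t]$ and apex on $u+k=t$. Then $6\int_{K^*}\phi$ exceeds the same polynomial by
$$
(5s-4)^2\Big(\frac s2+\frac{(\rho-1)st}{2(2-s)}\Big)\leqslant\frac{3\rho-2}2(5s-4)^2.
$$
Thus $\psi\leqslant268+226\rho+\frac8{15}(3\rho-2)\leqslant245(1+\rho)$.
\end{proof}

\begin{lemma}
\label{lemma:outside}
If $P\notin E\cup E'$, then $\theta_0(R)\leqslant245$.
\end{lemma}

\begin{proof}
Write the equations as $y_k=x_k+Q_k$ for $k=1,2,3$, with $Q_k$ bilinear in $(x_1,x_2,x_3)$ and $(y_1,y_2,y_3)$. Use the coordinates $(x,y,z)=(x_1,x_2,x_3)$, and let $q_k$ be the quadratic form of $Q_k$. The cubic terms of the sections $s_{ij}=x_iy_j-x_jy_i$ span $\mathcal N$. Changing $y_0$ adds to $(q_1,q_2,q_3)$ an arbitrary linear form times $(x,y,z)$.

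Points of $Y$ correspond to secants of $C_6$ through $\pi(P)$. If there were infinitely many, $C_6$ would lie on a cone of degree at most $3$ with vertex $\pi(P)$. Then a member of $|H'|$ would be singular at $P$, which is impossible as $P\notin E'$. So $Y$ is finite.

Suppose that $Y$ is not curvilinear at $[1:0:0]$. We may assume that no $Q_k$ contains $x_1y_1$. Then $x_1y_j$ and $x_jy_1$ have opposite coefficients in $Q_k$ for $j,k\in\{2,3\}$. Along the curve $\mathbf x=\mathbf y=[\tau_0:\tau_1:0:0]$ in $X$, the differentials of the last two equations are $(\tau_0-\tau_1N)(dy_2-dx_2,dy_3-dx_3)^{T}$ for a $2\times2$ matrix $N$. They are dependent at some point, contrary to (b).

By Lemma~\ref{lemma:net} and \eqref{eq:degeneration}, we may now assume that $z^3\in\mathcal N$. Then $z=0$ meets $Y$ in length $3$, so $z$ divides $q_3$. We may therefore assume that $q_3=0$ and $q_1=z^2$. The form $q_2$ contains $y^2$, since $Y$ is curvilinear at $[0:1:0]$. The form $Q_3$ is skew-symmetric, and it involves $s_{12}$ by (a). For the weight $(5,4,6)$, the initial forms of $y_1,y_2,y_3$ are $x,y,z$, and those of $s_{12},s_{32},s_{31}$ are
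$$
xy^2,\qquad y^2z,\qquad z^3+x^2y^2.
$$
Take the convex hull of $1,x^2,y^2,z^2,xy^2,y^2z$ and one of $z^3$, $x^2y^2$. Both polytopes have volume $20$, and they give the barycenters $(176,240,248)$ and $(224,288,176)$. The segment between them contains $(180,244,242)$. The generators have degree at most $3$ in $z$, so $u\leqslant1$ for each coset $z^3=\lambda x^2y^2$. Now apply Lemmas~\ref{lemma:face} and~\ref{lemma:Newton}.
\end{proof}

\subsection{Special points where $\Gamma$ is smooth}

Along with (S1)--(S4), we treat one more model, needed in the next subsection:
\begin{equation}
\tag{S5}
w=(3,1,2),\qquad x_2=z,\qquad x_3=y_3=q=xy+z^2,\qquad s=z(xz+yq).
\end{equation}
Let $V$ be generated by the products $x_iy_j$, together with $s$ in the case (S5).

\begin{lemma}
\label{lemma:models}
In the cases \textup{(S1)--(S5)}, $V$ is a series, and $\theta_0(V)=320S(V;w)/|w|=\kappa$, where $\kappa=245$, $248$, $248$, $250$, $244$, respectively, except that in \textup{(S5)} we claim only $\theta_0(V)\leqslant245$.
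\end{lemma}

\begin{proof}
First we write $(\kappa,\kappa,\kappa)$ as a convex combination of barycenters. This computes $S(V;w)$ and gives condition (i) of Lemma~\ref{lemma:Newton}. With (P1) we always use $f=x_2y_1y_3-x_3y_2^2$. With (P3) we use $s=x_2y_3$, and with (P4) we use $s=x_1y_3-x_3y_2$.

(S1) For (P1), we have $f=y^2z^2+xy^3z$, and an order with $z<xy<y^2$ gives $(253,207,260)$. For (P3) and (P4), take $f=x_1x_2y_3-(x_2+x_3)x_3y_2=x^2z^2$. An order with $\nu(y_3)=xy^2$ gives $(260,306,207)$. An order with $y^2<z<xy$ gives $(228,274,239)$, since $s=x^2(z+y^2)$. Use the coefficients $\frac12$, $\frac9{64}$, $\frac{23}{64}$.

(S2) For (P1), we have $f=y^2x_2^2+x^2y^3z$. Orders with $z<x^2y<xy^2$ and $x^2y<z<xy^2$ give $(253,207,260)$ and $(267,214,253)$. For (P4), take $f=(x_1x_2-x_3^2)y_3-x_2x_3y_2=x^2z^2$. Here $s=x^2(z+y^3)$, and an order with $y^3<z<xy^2$ gives $(228,295,239)$. Use the coefficients $\frac{71}{469}$, $\frac{195}{469}$, $\frac{203}{469}$.

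(S3) Take $f=x_1x_2y_3-x_3^2y_2=xz^2(x+z)$ and $xy^2<z^2<xz$. Then (P3) gives $(253,306,214)$. Next, the weight $(0,1,0)$ degenerates $y_3$ to $z(x+z)$, and (P1) with $f=yz^3$ gives $(253,200,267)$. Apply Lemma~\ref{lemma:shift} with $\varphi=x+z$ and $L=u_x+u_z-2$. The prism $\mathrm{conv}(x,z,xy)+[z,xz]\subset\Delta$ shows that we can reach $(253-\lambda,200,267+\lambda)$ for $\lambda\leqslant24$. Take $\lambda=\frac{265}{29}$ and the coefficients $\frac{24}{53}$, $\frac{29}{53}$.

(S4), (S5) Order the monomials by degree and then by $u_z$. Use (P1) in the first case, and (P2) with $f=y_1s-x_3y_2^2$ in the second. In both, $f=-z^4+y^2zq$, so we get $(253,193,274)$ and $(253,229,238)$. The terms of highest degree give Example~\ref{example:q} with $k=2$ and $k=1$. Taking $\lambda=6$ and $\lambda=18$, we get $(247,307,226)$ and $(235,259,250)$. In each case take the midpoint.

We now check (ii) and (iii) with the bound $245$, using Lemma~\ref{lemma:face}. All generators have degree at most $2$ in $x$. They have degree at most $3$ in $y$ except in (S2), and degree at most $2$ in $z$ in (S1) and (S2).

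Consider a coset with direction $e\perp w$. If $|e_x|\geqslant2$, then $u\leqslant1$. If $e_x=0$, then $e=\pm(0,2,-1)$, or $e=\pm(0,3,-1)$ in (S2). So $u\leqslant2$ always holds, and we need area at least $6$ when $|e_x|\leqslant1$. Outside (S2), this follows from \eqref{eq:area}, except for $e=\pm(1,-1,0)$ in (S1) and $e=\pm(1,0,-1)$ in (S3). There the monomials $xy^2$ and $xyz$ raise the area to $7$ and $6$. In (S2), the products $(1,x,xy)\cdot(1,y,z)$ give the area $2|e_x|+2|e_z|+|e_y|+|e_y+e_z-e_x|$. This is at least $6$ unless $e=\pm(1,-1,0)$. In that case it is $5$, and the initial form of $zx_2$ raises it to at least $6$. This proves (ii).

For (iii), apply \eqref{eq:AZ} with the following equations of the orbit $Z$.
\begin{center}
\renewcommand\arraystretch{1.25}
\begin{tabular}{|c|c|c|c|c|}
\hline
&$\xi$&$\eta$&elements of $V_1$ with $u_\eta=0$&area\\ \hline
(S1)&$x-\lambda y$&$z-\lambda'y^2$&$1,\ z^2,\ \xi,\ z\xi$&$6$\\
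(S2)&$x-\lambda y$&$z-\lambda'y^3$&$1,\ \xi$, one of $zx_2$, $x_3y_3$&$6$\\
(S3)&$x-\lambda z$&$z-\lambda'y^2$&$1,\ xyz,\ \xi,\ z\xi$&$7$\\
(S4), (S5)&$xy-\lambda z^2$&$z-\lambda'y^2$&$1,\ \xi$, one of $zq$, $z(xz+yq)$&$\geqslant6$\\ \hline
\end{tabular}
\end{center}
The elements used for (ii) show that $b_\xi<245$. For $b_\eta$, we still need $u_\eta\leqslant2$ outside (S3). In (S1) and (S2), this follows from the degree in $z$. In (S4) and (S5), write $V_m$ in the coordinates $\xi,y,z$. The exponents of $y$ lie in $[-2m,m]$, so $u_\eta\leqslant\frac32$.
\end{proof}

Since $S(R;w)=S(V;w)$, Lemma~\ref{lemma:models} and \eqref{eq:degeneration} prove part (2) of Theorem~A.

\subsection{Non-special points of $E\cup E'$}

By symmetry, we may assume that $X$ is given by \eqref{eq:form}, with either $\epsilon=1$, or $\epsilon=0$ and $a_1=1$.

If $\epsilon=0$, replace $y$ by $y+\gamma_1z$, so that $\gamma_1=0$. The quadratic terms of $x_3$ and $y_3$ are then
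$$
Q=xy+\alpha_1xz+\alpha_2z^2,\qquad Q'=xy+a_2yz+\gamma_2z^2.
$$
They are coprime. Indeed, otherwise the first and third equations would have a common factor on $x_3=y_3=0$, contrary to (a). Swapping the two copies of $\PP^3$ exchanges the roles of $\alpha_1$ and $a_2$. So the next three lemmas cover all cases.

\begin{lemma}
\label{lemma:E}
If $\epsilon=1$ and $a_2\ne0$, then $\theta_0(R)\leqslant245$.
\end{lemma}

\begin{proof}
Consider
\begin{align*}
f&=(x_1x_2+a_4x_3^2)y_3-\big(x_1^2+x_3(a_1x_1+a_2x_2+a_3x_3)\big)y_2,\\
s_0&=x_2y_3-x_1y_2-a_1x_3y_2,\qquad g=s_0y_3-a_2x_3y_2^2.
\end{align*}
By \eqref{eq:form}, the section $f$ vanishes to order $4$ along $\ell=\{x=z=0\}$. Its leading form is $-a_2z^4(\alpha_2+a_2\alpha_3y)\ne0$ modulo $x$. As $2H+H'\sim5H-E$, it defines the quintic cone over $C_6$ with vertex $\pi(P)$. This cone is irreducible, so the leading form is not divisible by $y$. The leading form of $s_0$ along $\ell$ is $a_2yz^2+O(y^2)$. That of $g$ is $y^2g_3(x,z)+O(y^3)$, where $g_3$ is a cubic containing $a_2^2z^3$.

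Blow up $\ell$, and let $G$ be the exceptional surface. For each point $O$ of the fiber $y=0$ of $G$, choose a smooth curve in $G$ through $O$. By inversion of adjunction along this flag, it suffices to bound $\frac12(b_x+b_z)$ and the two coordinates of $\bb$ that correspond to the curve and to $O$.

If $O$ is given by $x=0$, use the curve $x=0$. The order is by $u_x+u_z$, then $u_x$, then $u_y$. We are in the case (P4) with $s=x_1y_3-a_2x_3y_2$, $k=0$ and $\nu(f)\in\{z^4,yz^4\}$. So $b_x+b_z=467$, $b_x=214$ and $b_y\leqslant239$.

Otherwise $O$ is given by $z+\lambda x=0$. Take $z+\lambda x$ as the new $z$, and replace $x_2,y_2$ by $x_2+\lambda x_1$, $y_2+\lambda y_3$. Use the curve $y=0$, so that the order is by $u_x+u_z$, then $u_y$, then $u_z$. A combination $s$ of $s_0$, $x_3y_2$, $x_3y_3$ has $\nu(s)=yz^2$, and we are in the case (P7). So $b_x+b_z=467$, $b_y<221$ and $b_z<242$.
\end{proof}

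\begin{lemma}
\label{lemma:Gamma}
If $\epsilon=0$ and $\alpha_1a_2\neq0$, then $\theta_0(R)\leqslant245$.
\end{lemma}

\begin{proof}
Take initial forms for $w=(1,1,1)$, so that $x_3=Q$ and $y_3=Q'$. Refine the degree by $u_z$ and then by $u_y$. For $s=x_3y_2-x_2y_3$ and $f=y_1s-\alpha_1x_3y_2^2$, we have $\nu(s)=xz^2$ and $\nu(f)=y^2z^2$. So (P2) gives $\bb=(253,243,224)$ and $\bb\cdot w/|w|=240$. By \eqref{eq:AZ}, it remains to bound $\theta_Z$ for the lines $Z$ through $0$.

On the $x$-axis, $\theta_Z\leqslant243$ by \eqref{eq:monomial}. The $y$-axis is symmetric. For the other lines in $z=0$, take $\xi=z$ and $\eta=x-\lambda y$. Then $b_\xi=224$. Also $u_\eta\leqslant1$, because all monomials occurring in $V_1$ satisfy $|u_x-u_y|\leqslant1$.

Now let $Z$ be given by $\xi=x-\lambda z$ and $\eta=y-\lambda'z$. The same order in the coordinates $\xi,\eta,z$ gives the same $\Delta$. A form of degree $j\geqslant3m$ in $V_m$ is divisible by $(QQ')^{j-3m}$. The part of $\Delta$ of degree at least $3$ is a pyramid of volume $3$ and height $1$. So, in the limit, $320B=12\,\mathrm{div}(QQ')+B'$, where $B'$ is effective and has lowest monomial $\xi^{229}\eta^{219}z^{224}$. By semicontinuity, $\frac1{229}(B'+10\,\mathrm{div}(\eta))$ is log canonical along $Z$. Hence
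$$
320S(V;v)\leqslant229A(v)-10v(\eta)+12v(QQ').
$$
In the plane $z=1$, the curves $Q=0$ and $Q'=0$ have bidegree $(1,1)$. If neither is singular at $Z$, then $v(QQ')\leqslant\frac43A(v)$, and we get $245$. Otherwise one of them is $\xi\eta=0$, and the other misses $Z$ or is transversal to $\xi=0$. Then $v(QQ')\leqslant A(v)+v(\eta)$, and we get $243$.
\end{proof}

\begin{lemma}
\label{lemma:torsal}
Let $a_2=0$. Then $\theta_0(R)\leqslant245$ if $a_3\neq0$, and $\theta_0(R)<251$ if $a_3=0$. In the latter case $\Gamma$ is singular.
\end{lemma}

\begin{proof}
Put $s=x_2y_3-\epsilon x_1y_2-a_1x_3y_2$, $q=xy+\alpha_2z^2$ and $k=1-\epsilon$. The initial forms for the weight $(2,0,1)$ are
$$
x_2=z,\qquad x_3=q,\qquad y_3=\epsilon x+a_1q+a_3yq+\mu z^2,\qquad s=a_3yzq+\mu z^3.
$$
Below, $N$ is a large integer.

Suppose that $\mu a_3\ne0$. The weight $(2N,1,N+1)$ gives $x_3=xy$, $y_3=xy^k$ and $s=z^3+xy^2z$. If $xy^2<z^2$, then (P3) with $f=x_1s-x_3^2y_2=xz^3$ gives $(253,234+36k,214)$. For the opposite order, use (P5) if $k=1$, and use (P6) with $h=sy_1y_3-x_3y_2^3=x^2y^3z$ if $k=0$. This gives $(236,236,248)$ or $\frac13(712,608,736)$. The combination with coefficients $\frac14$, $\frac34$ has all coordinates below $245$. The generators have degree at most $2$ in $y$, so $u\leqslant1$ for the cosets $z^2=\lambda xy^2$. Lemma~\ref{lemma:Newton} applies.

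Suppose that $\mu=0$, so that $a_3\alpha_2\ne0$. If $\epsilon=1$, the weight $(2N-1,1,N)$ gives Example~\ref{example:q} with $k=0$, and $\lambda=10$ gives $(243,231,234)$. For the cosets, $u\leqslant2$ and \eqref{eq:area} equals $6$. So Lemma~\ref{lemma:Newton} applies again. If $\epsilon=0$, then $\alpha_1\ne0$ because $Q\neq Q'$. The weight $(3,1,2)$ then gives (S5), and we use Lemma~\ref{lemma:models}.

Suppose that $a_3=0$, so that $\mu\neq0$. Take an order refining $(2N,1,N+1)$. Then $\nu(s)=z^3$. If $k=1$, use (P5). If $k=0$, use (P6) with $h=s(y_1y_3+\alpha_2y_2^2)-\mu x_3y_2^3$, whose $(2,0,1)$-initial form is $\mu yz^3(a_1q+\mu z^2)$. In both cases \eqref{eq:monomial} gives $\theta_0(R)<251$. Finally, consider the point of $\ell$ with $y_0=0$. By \eqref{eq:cubic}, the curve $\ell$ is tangent to $E'$ there. The fiber of $E'$ through this point maps onto the tangent line $x_1=x_3=0$ of $C_6$. So $\Gamma$ is singular at it.
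\end{proof}

Lemmas~\ref{lemma:outside}, \ref{lemma:E}, \ref{lemma:Gamma} and \ref{lemma:torsal} prove part (3) of Theorem~A.

\subsection{Singular points of $\Gamma$}

Let $w=(1,1,2)$, and let $V$ be generated by the products $x_iy_j$ of the forms \eqref{eq:singular}. The initial equations of $X$ are
$$
x_0y_2-x_2y_0=x_1y_1,\qquad x_3y_0=x_2y_1+cx_1y_2,\qquad x_0y_3=x_1y_2+dx_2y_1.
$$
Their solutions with $x_0y_0=0$ form a set of dimension $2$. So they define an integral complete intersection, and $V$ is a series. By the Koszul complex, $S(V;w)$ does not depend on $c$ and $d$. For $c=d=0$ and $z<xy$, the body $\Delta$ is $\mathrm{conv}(1,x,z,yz)+\mathrm{conv}(1,y,z,xz)$, which has volume $20$ and gives $\bb=(200,200,320)$. Thus $320S(R;w)/|w|=260$, and part (1) of Theorem~A follows from

\begin{lemma}
One has $\theta_0(V)\leqslant260$.
\end{lemma}

\begin{proof}
Suppose that $cd=0$. By symmetry $c=0$, and the weight $(0,1,1)$ reduces us to $c=d=0$. Lemma~\ref{lemma:shift}, with $\varphi=z'$ and $L=\frac12(u_y+u_z-1)$, allows $\lambda\leqslant100$. For $\lambda=60$ we get $(260,260,260)$. Likewise, each generator is divisible by $z^k$ with $k\geqslant\frac12(u_x+u_z-1)$. So each coset $z=\lambda xy$ has $320S\leqslant b_z-100=220$. Lemma~\ref{lemma:Newton} applies.

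Now suppose that $cd\neq0$. By \eqref{eq:AZ}, it is enough to bound $\theta_Z$ for each orbit $Z$.

Let $Z$ be the $y$-axis; the $x$-axis is symmetric. Use the coordinates $x,y,z'$, and order by $u_x+2u_{z'}$ and then by $u_x$. The lowest monomials of the $x_i$ are $1,x,z',yz'$, those of the $y_j$ are $1,y,xy,yz'$, and $\nu(x_1y_3-dx_2y_2)=x^3y$. The map $u\mapsto(u_{z'},1+u_{z'}-u_y,u_x)$ identifies the resulting polytope with (P5). Hence $\theta_Z\leqslant\max\{248,236\}$.

Let $Z$ be the $z$-axis. At its point $(0,0,1)$, use the coordinates $x,y$ and $\zeta=z'-1$. The triples $(x_1,x_3-cx_1,x_2-1)$ and $(y_3-dy_1,y_1,y_2-1)$ both have linear part $(x,y,\zeta)$. The cubic terms of their minors span the net generated by
$$
\zeta(cx^2+2xy+dy^2),\qquad\zeta^2(x+dy)-x^2y,\qquad\zeta^2(y+cx)+xy^2.
$$
The second cubic is irreducible and is singular only at $[0:1:0]$, where the third is smooth. The monomials $x^3,y^3,\zeta^3$ do not occur. So Lemma~\ref{lemma:net} gives $\theta_Z\leqslant\theta_{(0,0,1)}\leqslant245$.

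Suppose that $x_3y_3\ne0$ on $Z$. By symmetry, $y\ne0$ on $Z$. Take $\xi=x-\lambda y$ and $\eta=z-\lambda'y^2$. The generators have degree at most $2$ in $x$ and in $z$, so $u_\xi,u_\eta\leqslant2$. The elements $1$ and $x_3y_3$ give a segment of length $6$ in both faces $u_\xi=0$ and $u_\eta=0$. A suitable combination of $zz'$ and $yx_3$ gives a lattice point of the first face off this line, and $\xi$ gives one of the second. So both areas are at least $6$, and $\theta_Z<245$.

By symmetry, it remains to treat the orbits in $y_3=0$ other than the axes. Since $y_3=x(z-dy^2)+dyz$, we have $yzz'(z-dy^2)\ne0$ on $Z$. Take $\xi=y_3$ and $\eta=z-\lambda y^2$. Then $u_\xi\leqslant2$. On the surface $\xi=0$, the map $[1:x:z']=[z-dy^2:-dyz:z^2]$ is a quadratic Cremona transformation of $[1:y:z]$. So the face $u_\xi=0$ has area at least $1+4+1=6$. Next, $x_3=(1-cd)yz'+cy_3$. Hence $1$, $zz'$, $y_3$, $x_3y_3$ give the points $(0,0)$, $(4,0)$, $(3,1)$ and one of $(6,1)$, $(6,2)$ in the face $u_\eta=0$. Its area is at least $7$, and $\theta_Z<245$.
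\end{proof}

\section{The proof of Theorem B}

We have $E\sim3H-H'$ and $E'\sim3H'-H$. By adjunction, $\deg K_\Gamma=(H+H')\cdot E\cdot E'=36$. If $\Gamma$ is smooth, the triple cover $\Gamma\to C_6$ is therefore ramified, and its ramification points are special. So the formula for $\delta(X)$ follows from Theorem~A.

It remains to see which cases occur. Let $C$ be a general quartic, so that $\mathrm{Aut}(C)$ is trivial. For $b\in C$, let $R_b$ be the unique divisor in $|D+b|$. By Riemann--Roch, the divisors $R_b$ are exactly those cut on $C_6$ by its trisecants, and the planes through $R_b$ cut out $R_b+|K_C-b|$. The same holds for $C_6'$ with $K_C-D$ in place of $D$. Thus $\Gamma$ consists of the pairs $(a,b)\in C\times C$ with $a\leqslant R_b$. Its projections have fibers $R_b=a+T$ and $b+T'$, where $T+T'$ is a line section of $C$. We draw two conclusions.
\begin{itemize}
\item The curve $\Gamma$ is singular if and only if $D\sim2p_1+p_2-p_3$ for some line section $p_1+p_2+p_3+p_4$. Here $p_3\notin\{p_1,p_2\}$, as $D$ is not effective.
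\item If $(a,b)$ is a smooth point of $\Gamma$ and $2a\leqslant R_b$, then its number $n$ equals $\mathrm{mult}_aR_b$ plus the largest multiplicity of $a$ in a member of $|K_C-b|$.
\end{itemize}

For a general line section, $2p_1+p_2-p_3$ is not effective. So the value $\frac{16}{13}$ occurs. The classes $D$ with $\Gamma$ singular or $n(X)\geqslant4$ depend on at most two parameters. So a general $D$ gives $\frac{64}{49}$. In the case (S4) the trisecant has contact exactly $2$, by \eqref{eq:cubic}. Hence $n(X)=5$ forces $D$ or $K_C-D$ to have the form
$$
2a+p-b,\qquad\text{where } 3a+b\sim K_C\text{ and }p\in C.
$$

\begin{lemma}
Let $3a+b\sim K_C$ with $a\ne b$, and let $D=2a+p-b$ for a general $p\in C$. Then $D$ is not effective, $\Gamma$ is smooth, and $n(X)=5$.
\end{lemma}

\begin{proof}
The divisor $2a+p$ does not move, so $D$ is not effective. It suffices to show that $\Gamma$ is smooth. Otherwise $2a+p-b\sim2p_1+p_2-p_3$ for a line section $p_1+\cdots+p_4$ that varies algebraically with $p$. Differentiate this relation, and pair it with the holomorphic form that vanishes on this line section. We see that the form vanishes at $p$. So $p=p_i$ for some $i$, and the line moves with $p$.

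If $i=1$ or $i=2$, then $2a+p_3$ is equivalent to $p_1+p_2+b$ or to $2p_1+b$. If the two divisors are equal, then $p_1=a$ and $p_3=b$. If not, they span a pencil $|K_C-r|$ with $\{p_3,r\}=\{a,b\}$, and $p_1$ lies in its member through $b$. In both cases there are only finitely many possible lines.

If $i=4$, then $3p_1+2p_2\sim5a$. So $p_1$ is one of the finitely many inflection points of $|5a|$, and it determines $p_2$ and the line.

If $i=3$, then $2p_1+p_2\sim2a+2p-b$. For general $p$ this class has only one effective divisor, so $p_1$ and $p_2$ are morphisms $C\to C$ in the variable $p$. They differ from $p_3=p$, and $\mathrm{Aut}(C)$ is trivial. So both are constant, which is absurd.
\end{proof}

Thus the value $\frac{32}{25}$ occurs. Finally, deform this $D$ among the classes $2a+p-b$, where $a$ is now arbitrary and $2a+b$ lies in a line section. These classes form a surface. For a general such deformation, $\Gamma$ is still smooth and $n(X)\geqslant4$. The classes with $n(X)=5$ form only a curve. So $n(X)=4$ and $\delta(X)=\frac{40}{31}$, which proves Theorem~B.

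\end{document}
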